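\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\widehat{O}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\conv}{\circledast}
\newcommand{\cQ}{\mathcal{Q}}

\title{Faster All-Hops Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-vertex directed graph with edge weights in $\{-M,\ldots,M\}$ and no negative cycles. The all-hops distances from $s$ to $t$ are the values $d_{\le h}(s,t)$, $1\le h<n$, where $d_{\le h}(s,t)$ is the least weight of a path with at most $h$ edges. We improve the four bounded-weight algorithms of Vassilevska Williams, Xi, Xu and Zwick for this problem. For all pairs, we lower the running time from $\tO(\sqrt M n^{3.5})$ to $O(\sqrt M n^{3.5-\eps})$ for an absolute constant $\eps>0$. For a single source, we lower it from $\tO(Mn^{\omega+1/2})$ to $M^{1/(4-\omega)}n^{2+1/(4-\omega)+o(1)}$, and in the same time we build a distance oracle with almost linear query time. For constant $M$ and the current bounds on rectangular matrix multiplication, both of these exponents drop from $2.75$ to $2.536$. Finally, the $Mn^{\omega+o(1)}$ time previously spent on one pair suffices for any $\sqrt n$ pairs. The earlier algorithms are Monte Carlo, and ours are deterministic.
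\end{abstract}

\section{Introduction}

A path in a weighted directed graph $G=(V,E,w)$ has two natural costs: its weight, and its number of edges, or \emph{hops}. The trade-off between them for a pair $s,t\in V$ is recorded by the values $d_{\le h}(s,t)$, the least weight of a path from $s$ to $t$ with at most $h$ hops. The \emph{all-hops shortest paths} problem asks for these values for all $1\le h<n=|V|$. On dense graphs, the Bellman--Ford algorithm solves it in $O(n^3)$ time for one source and in $O(n^4)$ time for all pairs.

Vassilevska Williams, Xi, Xu and Zwick~\cite{VXXZ24} showed that one can do much better when the weights are integers in $\{-M,\ldots,M\}$ and there are no negative cycles. We make both assumptions throughout. Their randomized algorithms take $\tO(Mn^\omega)$ time for one pair, $\tO(Mn^{\omega+1/2})$ time for one source, and $\tO(\sqrt M n^{3.5})$ time for all pairs, where $\omega$ is the matrix multiplication exponent. They also build an oracle with $\tO(n)$ query time in $\tO(M^{2/3}n^{(6+\omega)/3})$ time. To our knowledge, for small $M$ these bounds have since changed only through progress on matrix multiplication, where $\omega\le 9/4$ is now known~\cite{Ope26}.

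\subsection{Our results}

We write $\hO(f)$ for $f\cdot n^{o(1)}$. Such a factor is already implicit in the bounds of~\cite{VXXZ24} that involve $\omega$.

\paragraph{Multiple-Pairs All-Hops Shortest Paths.}
The exponent $\omega$ for one pair cannot be lowered without a faster algorithm for triangle detection~\cite[Appendix A]{VXXZ24}. We show that the same time suffices for polynomially many pairs, without randomness.

\begin{restatable}{theorem}{ThmPairs}\label{thm:pairs}
Let $\Pi\subseteq V\times V$ be a set of pairs with $\tau$ distinct endpoints. The values $d_{\le h}(s,t)$, for all $(s,t)\in\Pi$ and $1\le h<n$, can be computed deterministically in time
\[
\hO\Bigl(Mn^\omega+\tau\, n\,(Mn)^{1/(4-\omega)}+|\Pi|\,n\sqrt{Mn}\Bigr).
\]
\end{restatable}

In particular, any $n^{\omega-1-1/(4-\omega)}\ge\sqrt n$ pairs can be handled in $\hO(Mn^\omega)$ time.

\paragraph{Single-Source All-Hops Shortest Paths.}
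For one source we match the bound that Zwick's algorithm~\cite{Zwi02} for directed all-pairs shortest paths (APSP) attains with square matrix multiplication.

\begin{restatable}{theorem}{ThmSS}\label{thm:ss}
Given $s\in V$, the values $d_{\le h}(s,v)$, for all $v\in V$ and $1\le h<n$, can be computed deterministically in time
\[
\hO\bigl(M^{1/(4-\omega)}n^{2+1/(4-\omega)}\bigr).
\]
If $M=O(n^\mu)$ with $0\le\mu\le 3/4$, they can also be computed deterministically in time $\hO(n^{6-2\sqrt{3-\mu}})$, which is $O(n^{2.536})$ for constant $M$.
\end{restatable}

For constant $M$ the previous exponent is $\omega+1/2$, currently $2.75$. Ours is smaller whenever $\omega>2$. It is then also smaller than $(3+\omega)/2$, currently $2.625$, which is the exponent of a single monotone $n\times n$ min-plus product~\cite{CDXZ22,JPSX26}. If $\omega=2$, our gain over~\cite{VXXZ24} is only a factor of $\sqrt M$.

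\paragraph{All-Pairs All-Hops Shortest Paths and distance oracles.}
The exponent $3.5$ for all pairs is unaffected by faster matrix multiplication. It comes from computing, for each pair, a bounded monotone min-plus convolution of length $n$, and we know of no $O(n^{1.5-\eps})$-time algorithm for one such convolution. We show that the $n^2$ convolutions can be computed together at a polynomially smaller cost.

\begin{restatable}{theorem}{ThmAP}\label{thm:ap}
There is an absolute constant $\eps>0$ such that the values $d_{\le h}(u,v)$, for all $u,v\in V$ and $1\le h<n$, can be computed deterministically in time $O(\sqrt M\,n^{3.5-\eps})$.
\end{restatable}

The proof uses the theorem of Dvir and Liu~\cite{DL20} that Fourier matrices are not rigid. The resulting $\eps$ is very small, and we do not estimate it.

\begin{restatable}{theorem}{ThmDO}\label{thm:do}
Within the time bounds of Theorem~\ref{thm:ss}, one can deterministically build an oracle of size $\hO(n^2)$ that returns any $d_{\le h}(u,v)$ in $\hO(n)$ time. With Monte Carlo preprocessing, the size is $\tO(n^2)$ and the query time is $\tO(n)$.
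\end{restatable}

For constant $M$ this lowers the preprocessing exponent from $2.75$ to $2.536$, or from $8/3$ to $5/2$ if $\omega=2$.

All four theorems use the fact that $d_{\le h}$ is monotone in $h$. Unlike the algorithms of~\cite{VXXZ24}, they do not cover paths with exactly $h$ hops in acyclic graphs.

\subsection{Related results}

Our graph algorithms compute the same kind of distance tables as the oracles of~\cite{VXXZ24}, which in turn follow Yuster and Zwick~\cite{YZ05}. The use of convolutions of matrix sequences for all-hops distances is also from~\cite{VXXZ24}. In place of random samples we use hub sets in the sense of Karczmarz and Sankowski~\cite{KS21}, a relative of Zwick's bridging sets~\cite{Zwi02}.

Chi, Duan, Xie and Zhang~\cite{CDXZ22} compute monotone min-plus products and convolutions by counting solutions modulo a random prime and subtracting the false ones. Bringmann, D\"urr and Polak~\cite{BDP24} treat convolutions with a general range of values. Jin, Park, Saha and Xu~\cite{JPSX26} derandomized these algorithms. The device of assembling a modulus from small primes appears in~\cite{CX24,FKP24}. Section~\ref{sec:conv} adapts these ideas to sequences of matrices.

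Alman and Vassilevska Williams~\cite{AV26} recently presented truly subcubic APSP and truly subquadratic 3SUM algorithms. This refutes the APSP, Min-Plus Convolution and directed unweighted APSP hypotheses used for the lower bounds in~\cite{KP23,VXXZ24}. Through the reductions to min-plus product in~\cite{VXXZ24}, it gives all-hops exponents slightly below $3$ for oracles and slightly below $4$ for all pairs, which are preferable to ours for large $M$. Directed unweighted APSP now takes $O(n^{2.4999})$ time~\cite{Uzn26}, a bound that Theorem~\ref{thm:ss} does not reach.

The central idea of~\cite{AV26} is that selected entries of a thin matrix product can be found in less time than it takes to write the product down. Majdoddin~\cite{Maj26} extends this to inner dimension $n^{0.172}$ and notes a connection with rigidity. Chan, Itakura, Ma and Yu~\cite{CIMY26} give an analogue for subset convolution. Our Lemma~\ref{lem:batch} is inspired by these results. It concerns products of polynomials whose degree may exceed $n$, so the inner products involved are far outside the thin range. Its proof expands a Kronecker power of a low-rank-plus-sparse decomposition, as in~\cite{DL20,Alm21}.

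\section{Preliminaries}

We use a word RAM with $O(\log n)$-bit words and assume $1\le M\le n^{O(1)}$. All dimensions, degrees and input integers below are bounded by $n^{O(1)}$. Logarithms are to base $2$.

Let $\omega(x,y,z)$ be the exponent of multiplying an $n^x\times n^y$ matrix by an $n^y\times n^z$ matrix in characteristic zero, and put $\MM(n^x,n^y,n^z)=n^{\omega(x,y,z)}$. The exponent is symmetric and homogeneous in its arguments. It is standard that an $a\times b$ and a $b\times c$ matrix of integer polynomials of degree less than $m$ can be multiplied in $\hO(m\,\MM(a,b,c))$ time. We use three further known results.

\begin{theorem}[Coppersmith~\cite{Cop82}]\label{thm:cop}
$\omega(1,1/6,1)=2$.
\end{theorem}

\begin{theorem}[Uzna\'nski~\cite{Uzn26}]\label{thm:uzn}
For $k\ge1/2$ we have $\omega(1,k,1)\le 1+k+1/(4k)$. Hence $\omega(z,z,1)\le 1+z+z^2/4$ for $0\le z\le1$.
\end{theorem}

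\begin{theorem}[Dvir and Liu~\cite{DL20}]\label{thm:dl}
Fix $\theta>0$ and $C\ge1$. For every sufficiently large $N$, the Fourier matrix $(e^{2\pi \mathrm{i}xy/N})_{0\le x,y<N}$ is the sum of a matrix of rank at most $N/C$ and a matrix with at most $N^\theta$ nonzero entries in each row. Both can be taken over a cyclotomic field.
\end{theorem}

Dvir and Liu prove the stronger rank bound $N/\exp(\theta^{c_1}(\log N)^{c_2})$, for constants $c_1,c_2>0$. Theorem~\ref{thm:uzn} is needed only for the bounds involving $\mu$.

Throughout, $\lambda=2^{\lceil\sqrt{\log n}\rceil}=n^{o(1)}$, and $\cQ$ is the set of primes in $[\lambda,2\lambda]$. We have $|\cQ|=\Omega(\lambda/\log\lambda)$, while a nonzero integer $y$ with $|y|\le n^{O(1)}$ has $O(\log n/\log\lambda)$ divisors in $\cQ$. Therefore
\begin{equation}\label{eq:primes}
\Pr_{q\in\cQ}[\,q\mid y\,]=O\Bigl(\frac{\log n}{\lambda}\Bigr).
\end{equation}

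\begin{definition}[min-plus convolution of matrix sequences]
Let $A[u,x,i]$ and $B[x,v,j]$ be arrays in which $u,x,v$ range over sets of sizes $a,b,c$, and $0\le i,j\le H$, where $H\ge1$. For $0\le h\le 2H$, let $I_h=\{i: 0\le i\le H,\ 0\le h-i\le H\}$ and
\[
(A\conv B)[u,v,h]=\min_{x}\ \min_{i\in I_h}\ \bigl\{A[u,x,i]+B[x,v,h-i]\bigr\}.
\]
We call this a \emph{monotone $(a,b,c,H,U)$-convolution} if both arrays have entries in $\{0,\ldots,U\}$ and are non-increasing in their last index.
\end{definition}

\begin{prop}[{cf.~\cite[Section 2]{VXXZ24}}]\label{prop:direct}
A monotone $(a,b,c,H,U)$-convolution can be computed in $\hO(HU\,\MM(a,b,c))$ time.
\end{prop}

\begin{proof}
Encode $A[u,x,\cdot]$ as $\sum_i t^{(2U+1)i+A[u,x,i]}$, encode $B$ in the same way, and multiply the two polynomial matrices. Then $(A\conv B)[u,v,h]$ is the least $y\ge0$ such that $t^{(2U+1)h+y}$ occurs in entry $(u,v)$.
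\end{proof}

For $X,Y\subseteq V$, let $D_H(X,Y)$ be the array of the values $d_{\le h}(x,y)$ with $x\in X$, $y\in Y$ and $0\le h\le H$. Computing $D_H(X,S)\conv D_H(S,Y)$ amounts to a monotone convolution with $U=5MH$. To see this, replace $\infty$ by $4MH$. Sums of two original finite entries are at most $2MH$ and all other sums are at least $3MH$, so the two kinds can be told apart. Then add $MH$ to every entry.

Every finite entry of this convolution is the weight of a walk through $S$, and so
\begin{equation}\label{eq:split}
\bigl(D_H(X,S)\conv D_H(S,Y)\bigr)[u,v,h]\ \ge\ d_{\le h}(u,v).
\end{equation}
Equality holds if some walk attaining $d_{\le h}(u,v)$ is split by a vertex of $S$ into two parts of at most $H$ hops each. Indeed, as $h\le 2H$, the two hop counts can be raised to numbers that are at most $H$ and sum to $h$.

A walk is \emph{Pareto} if no walk with the same endpoints is at least as good in both hops and weight and strictly better in one. Every finite $d_{\le h}(u,v)$ is attained by a Pareto walk. Pareto walks are simple paths, since there are no negative cycles, and their subpaths are Pareto. Two walks are \emph{equivalent} if they have the same endpoints, hop count and weight.

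\begin{definition}[hub set]
A set $S\subseteq V$ is a \emph{$K$-hub set} if every Pareto path with exactly $K$ hops is equivalent to a path containing a vertex of $S$.
\end{definition}

Thus any $K$ consecutive hops of a Pareto path can be \emph{rerouted} through $S$. The result is an equivalent path, which is again Pareto and hence simple.

\section{Min-Plus Convolution of Monotone Matrix Sequences}\label{sec:conv}

All our algorithms rely on a reduction from monotone convolution to the following problem.

\begin{problem}[selected coefficients]\label{prob:sc}
The input consists of an $a\times b$ and a $b\times c$ matrix of integer polynomials of degree less than $m$, together with a list of at most $s$ exponents for each entry of their product. Compute the coefficients at the listed exponents.
\end{problem}

\begin{lemma}\label{lem:reduction}
For any integer $1\le P\le n^{O(1)}$, a monotone $(a,b,c,H,U)$-convolution reduces deterministically to $n^{o(1)}$ instances of Problem~\ref{prob:sc} with $m=O(HP)$ and $s=O(H)$. The reduction takes time
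\[
\hO\bigl((ab+bc)HP+abc\,H\,(1+U/P)\bigr).
\]
\end{lemma}

\begin{proof}
Let $C_k=\lfloor A/2^k\rfloor\conv\lfloor B/2^k\rfloor$. The rounded arrays are monotone, $C_k=0$ when $2^k>U$, and every entry of $C_k-2C_{k+1}$ lies in $\{0,1,2\}$. So we can obtain $C_k$ from $C_{k+1}$ by testing which of three candidate values are attained at each entry. It therefore suffices to solve the following task $O(\log(2U))$ times. Given monotone $A,B$ and an array $Z$ with entries in $\{0,\ldots,2U+2\}$, put
\[
f_e(i)=A[u,x,i]+B[x,v,h-i]-Z[u,v,h]\qquad\text{for } e=(u,x,v,h),\ i\in I_h,
\]
and count, for every $(u,v,h)$, the pairs $(x,i)$ with $f_e(i)=0$.

We use a modulus $p\le P$, chosen at the end of the proof. We count the pairs with $p\mid f_e(i)$ and subtract the \emph{false} ones, for which $f_e(i)$ is a nonzero multiple of $p$.

\paragraph{Counting modulo $p$.}
Define
\[
\alpha_{ux}(t)=\sum_{i=0}^H t^{\,2pi+(A[u,x,i]\bmod p)},\qquad
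\beta_{xv}(t)=\sum_{j=0}^H t^{\,2pj+(B[x,v,j]\bmod p)} .
\]
Let $z=Z[u,v,h]\bmod p$. Two residues sum to less than $2p$. Hence the number of pairs $(x,i)$ with $p\mid f_e(i)$ is the sum of the coefficients of $t^{2ph+z}$ and $t^{2ph+z+p}$ in $\sum_x\alpha_{ux}\beta_{xv}$. One instance of Problem~\ref{prob:sc} gives all these numbers.

\paragraph{Counting false pairs.}
For each $e$ we scan $I_h$ from left to right. At index $i$, let $\delta$ be the distance from $f_e(i)$ to the nearest nonzero multiple of $p$, and let $\ell=\lfloor\log\max\{\delta,1\}\rfloor$. By binary search, find the largest $i^*\in I_h$ such that
\[
\lfloor A[u,x,i']/2^\ell\rfloor\quad\text{and}\quad\lfloor B[x,v,h-i']/2^\ell\rfloor
\]
are both constant for $i\le i'\le i^*$. On this interval the $A$-term falls by at most $2^\ell-1$ and the $B$-term rises by at most $2^\ell-1$, so $|f_e(i')-f_e(i)|\le 2^\ell-1$. If $\delta=0$, then $f_e$ is constant on the interval, and we record $i^*-i+1$ false pairs. If $\delta>0$, then $2^\ell-1<\delta$, and the interval contains no false pair. The scan resumes at $i^*+1$. Each step takes $O(\log n)$ time.

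\paragraph{The number of steps.}
Call $i<H$ an \emph{$\ell$-break} of $A[u,x,\cdot]$ if $\lfloor A[u,x,\cdot]/2^\ell\rfloor$ differs at $i$ and $i+1$. Call $j>0$ an $\ell$-break of $B[x,v,\cdot]$ if $\lfloor B[x,v,\cdot]/2^\ell\rfloor$ differs at $j$ and $j-1$. By monotonicity, each sequence has at most $\lfloor U/2^\ell\rfloor$ $\ell$-breaks.

An \emph{$A$-marker} is a tuple $(e,i,\ell,\sigma)$ in which $i\in I_h$ is an $\ell$-break of $A[u,x,\cdot]$ and $\sigma$ is an integer with $|\sigma|<3\cdot2^\ell$. A \emph{$B$-marker} is defined in the same way, with $h-i$ an $\ell$-break of $B[x,v,\cdot]$. We count the two kinds separately. The \emph{value} of a marker is $f_e(i)+\sigma$. Markers and their values do not depend on $p$. Each $e$ has $O(U)$ markers for each $\ell\le\log U$, so their total number is $W=\tO(abcHU)$.

Let $\mathrm{bad}(p)$ be the number of markers whose value is a nonzero multiple of $p$. Consider a step that is not the last of its scan. Then $i^*$ is an $\ell$-break of the first sequence or $h-i^*$ is an $\ell$-break of the second. Moreover, $f_e(i^*)$ is within $\delta+2^\ell-1<3\cdot 2^\ell$ of a nonzero multiple of $p$. So some marker $(e,i^*,\ell,\sigma)$ is counted by $\mathrm{bad}(p)$. Different steps have different pairs $(e,i^*)$, so all scans together take $\tO(abcH+\mathrm{bad}(p))$ time.

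\paragraph{Choosing the modulus.}
For any $p\le P$ we can compute the number $\Psi(p)$ of markers whose value is divisible by $p$. For the $A$-markers, repeat the modular count with $\alpha_{ux}$ replaced by
\[
\sum_{\ell}\ \sum_{i\text{ an $\ell$-break}}\ \sum_{|\sigma|<3\cdot2^\ell} t^{\,2pi+((A[u,x,i]+\sigma)\bmod p)},
\]
and add the results over all $(u,v,h)$. This polynomial can be written down in $\tO(Hp)$ time, because the number of integers of a given residue in an interval takes constant time to find. The $B$-markers are symmetric.

The difference $\Psi(p)-\mathrm{bad}(p)$ is the number of markers of value zero, which does not depend on $p$. Minimizing $\Psi$ therefore minimizes $\mathrm{bad}$. Start with $p=1$. While $2\lambda p\le P$, replace $p$ by $pq$, where $q\in\cQ$ minimizes $\Psi(pq)$. Applying~\eqref{eq:primes} to $y/p$, for each value $y$ counted by $\mathrm{bad}(p)$, shows that a round multiplies $\mathrm{bad}$ by at most $O(\log n)/\lambda$. There are $k=O(\sqrt{\log n})$ rounds, and at the end $P/(2\lambda)<p\le(2\lambda)^k$. Hence
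\[
\mathrm{bad}(p)\le W\cdot\frac{(O(\log n))^k}{p}=\hO(abcHU/P).
\]
The search uses $O(k|\cQ|)=n^{o(1)}$ instances of Problem~\ref{prob:sc}.
\end{proof}

Solving Problem~\ref{prob:sc} by computing the whole product gives the following bound. Its first term is only linear in $H$, because the hop index stays inside the polynomials and does not enlarge the matrices.

\begin{cor}\label{cor:conv}
For any integer $1\le P\le U$, a monotone $(a,b,c,H,U)$-convolution can be computed deterministically in time
\[
\hO\bigl(HP\,\MM(a,b,c)+abc\,HU/P\bigr).
\]
For $a=b=c=1$, taking $P=\lceil\sqrt U\rceil$ recovers the known bound $\hO(H\sqrt U)$.
\end{cor}

\section{Multiple-Pairs All-Hops Distances}\label{sec:pairs}

This section constructs the distance tables used in the rest of the paper, and derives the first theorem from them.

\ThmPairs*

Let $K_j=(4\lambda)^j$ and $H_j=2K_{j+1}$. Let $J\le\sqrt{\log n}$ be the largest index with $K_J\le n$. A \emph{hierarchy} is a chain $V=S_0\supseteq S_1\supseteq\cdots\supseteq S_J$ in which $S_j$ is a $K_j$-hub set of size $\hO(n/K_j)$. Note that $|S_j|H_j=\hO(n)$.

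\begin{lemma}\label{lem:formula}
For any hierarchy, any $u,v\in V$ and any $h\ge0$,
\[
d_{\le h}(u,v)=\min_{0\le j\le J}\ \bigl(D_{H_j}(V,S_j)\conv D_{H_j}(S_j,V)\bigr)\bigl[u,v,\min\{h,2H_j\}\bigr].
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:split}, no term is smaller than $d_{\le h}(u,v)$. If this distance is finite, take a Pareto path attaining it, with $h'\le h$ hops. If $h'=0$, the term $j=0$ gives equality. Otherwise $K_j\le h'<K_{j+1}$ for some $j\le J$, since the path is simple. Reroute its first $K_j$ hops through $S_j$. A vertex of $S_j$ now splits the path into two parts of at most $H_j$ hops, so the $j$-th term gives equality.
\end{proof}

\begin{lemma}\label{lem:double}
Let $S$ be a $K$-hub set, and let $K\le H<h\le 2H-K$. For $u\in S$ and $v\in T\subseteq V$,
\[
d_{\le h}(u,v)=\min\Bigl\{d_{\le H}(u,v),\ \bigl(D_H(S,S)\conv D_H(S,T)\bigr)[u,v,h]\Bigr\}.
\]
\end{lemma}

\begin{proof}
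Both terms are at least $d_{\le h}(u,v)$. If this distance is finite, take a Pareto path attaining it. If the path has at most $H$ hops, the first term gives equality. Otherwise, reroute the part between positions $H-K$ and $H$ through $S$. The resulting vertex of $S$ is preceded by at most $H$ hops and followed by at most $h-(H-K)\le H$ hops.
\end{proof}

Each application of Lemma~\ref{lem:double} doubles $H-K$. At level $j$, therefore, $O(\log\lambda)$ applications extend the hop bound from $2K_j$ to $H_j$, and all of them have $K_j\le H\le H_j$. For $j\ge1$ the starting table is part of the final table of level $j-1$, because $2K_j=H_{j-1}$ and $S_j\subseteq S_{j-1}$. For $j=0$ it is part of $D_2(V,V)=D_1(V,V)\conv D_1(V,V)$.

\begin{lemma}\label{lem:hubs}
A hierarchy, together with all the tables $D_{H_j}(S_j,S_j)$, can be computed deterministically in $\hO(\min\{Mn^\omega,n^3\})$ time.
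\end{lemma}

\begin{proof}
We proceed level by level. Write $S=S_j$, $K=K_j$ and $H=H_j$. By Proposition~\ref{prop:direct}, a convolution of tables indexed by subsets of $S$, with hop bound at most $H$, takes time $\hO(MK^2(n/K)^\omega)\le\hO(Mn^\omega)$. From the definition it takes time $\hO((n/K)^3K^2)\le\hO(n^3)$. We will use $n^{o(1)}$ such convolutions. The first $O(\log\lambda)$ produce $D_H(S,S)$, as just described. It remains to find $S_{j+1}$ when $j<J$.

Call $(x,y,h)$ a \emph{demand} if $x,y\in S$, $2\lambda K\le h\le4\lambda K$, and $d_{\le h}(x,y)<d_{\le h-1}(x,y)$. Every walk attaining $d_{\le h}(x,y)$ is then a Pareto path with exactly $h$ hops. A set $R\subseteq S$ \emph{covers} the demand if one of these paths meets $R$. Equivalently,
\[
\bigl(D_H(S,R)\conv D_H(R,S)\bigr)[x,y,h]=d_{\le h}(x,y),
\]
so one convolution finds all the demands that $R$ covers.

A set $R$ that covers all demands is a $4\lambda K$-hub set. Indeed, given a Pareto path with $4\lambda K$ hops, reroute its first and last $K$ hops through vertices $x,y\in S$. The subpath from $x$ to $y$ has $h\ge 4\lambda K-2K\ge2\lambda K$ hops. So $(x,y,h)$ is a demand, and the subpath can be replaced by an equivalent one that meets $R$.

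Number the vertices of $S$ consecutively. For $q\in\cQ$ and $0\le r<q$, let $R_{q,r}$ be the class of vertices whose number is $r$ modulo $q$. There are at most $2\lambda|\cQ|=n^{o(1)}$ classes, each of size at most $|S|/\lambda+1$. We claim that each demand is covered by an $\Omega(1/\log n)$ fraction of the classes.

Take a Pareto path for the demand. For each $0\le i<\lambda$, reroute the part between positions $2iK$ and $(2i+1)K$ through $S$. The result is simple, so it contains $\lambda$ distinct vertices of $S$. Let $c_q$ be the number of ordered pairs of these vertices, equal pairs included, whose numbers are congruent modulo $q$. By~\eqref{eq:primes}, the average of $c_q$ over $\cQ$ is $O(\lambda\log n)$. By the Cauchy--Schwarz inequality, the vertices meet at least $\lambda^2/c_q$ classes modulo $q$. By convexity, this is $\Omega(\lambda/\log n)$ on average, which proves the claim.

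Compute which demands each class covers. Then repeatedly pick the class that covers the most uncovered demands. There are $\hO(n^2)$ demands, so by the claim $O(\log^2n)$ picks cover them all, and the picking takes $\hO(n^2)$ time. Let $S_{j+1}$ be the union of the chosen classes. As $K_{j+1}\le n$,
\[
|S_{j+1}|K_{j+1}\le O(\log^2n)\cdot\bigl(|S_j|K_j+n\bigr).
\]
Hence $|S_j|K_j\le n(\log n)^{O(J)}=\hO(n)$ for all $j\le J$.
\end{proof}

For $T\subseteq V$, the \emph{tables of $T$} are the arrays $D_{H_j}(S_j,T)$ and $D_{H_j}(T,S_j)$ for $0\le j\le J$.

\begin{lemma}\label{lem:tables}
Let $|T|=\tau$. A hierarchy and the tables of $T$ can be computed deterministically in $\hO(n^3)$ time. For any $1\le L\le n$, they can also be computed in time
\begin{equation}\label{eq:tables}
\hO\Bigl(Mn^\omega+\frac{\tau n^2}{L}+\max_{1\le K\le n} MK\min\{K,L\}\cdot\MM\Bigl(\frac nK,\frac nK,\tau\Bigr)\Bigr).
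\end{equation}
In particular, they can be computed in $\hO(Mn^\omega+\tau n(Mn)^{1/(4-\omega)})$ time.
\end{lemma}

\begin{proof}
First apply Lemma~\ref{lem:hubs}. A hub set remains a hub set when all edges are reversed, so it suffices to treat $D_{H_j}(S_j,T)$. We use Lemma~\ref{lem:double}. At level $j$, with $K=K_j$, this requires $O(\log\lambda)$ monotone convolutions with
\[
a=b=\hO(n/K),\qquad c=\tau,\qquad K\le H\le 8\lambda K,\qquad U=5MH.
\]
From the definition, each takes $O(abcH^2)=\hO(\tau n^2)$ time, which gives the first bound.

For the second bound, use Proposition~\ref{prop:direct} when $K\le L$, at a cost of $\hO(MK^2\,\MM(n/K,n/K,\tau))$. When $K>L$, use Corollary~\ref{cor:conv} with $P=\lceil ML\rceil$, at a cost of
\[
\hO\Bigl(MKL\,\MM\Bigl(\frac nK,\frac nK,\tau\Bigr)+\frac{n^2}{K^2}\cdot\tau\cdot\frac{MK^2}{ML}\Bigr).
\]
This proves~\eqref{eq:tables}.

If $M>n^{3-\omega}$, the last assertion follows from the bound $\hO(n^3)$. Otherwise take $L=n/(Mn)^{1/(4-\omega)}\ge1$. Cutting into square blocks gives $\MM(a,a,\tau)\le a^\omega+\tau a^{\omega-1}$. As $2\le\omega\le3$, the maximum in~\eqref{eq:tables} is at most
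\[
Mn^\omega+M\tau n^{\omega-1}\max_K\bigl(\min\{K,L\}K^{2-\omega}\bigr)
= Mn^\omega+M\tau n^{\omega-1}L^{3-\omega}.
\]
Since $L^{4-\omega}=n^{3-\omega}/M$, the last term equals $\tau n^2/L=\tau n(Mn)^{1/(4-\omega)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Compute the tables of the set of endpoints of $\Pi$ by Lemma~\ref{lem:tables}. By Lemma~\ref{lem:formula}, it remains to convolve the sequences $D_{H_j}(\{s\},\{x\})$ and $D_{H_j}(\{x\},\{t\})$, for all $(s,t)\in\Pi$, $j\le J$ and $x\in S_j$, and to take minima. By Corollary~\ref{cor:conv}, the time per pair is
\[
\sum_{j\le J}\hO\bigl(n+|S_j|H_j\sqrt{MH_j}\bigr)=\hO(n\sqrt{Mn}).\qedhere
\]
\end{proof}

\section{Single-Source All-Hops Distances}\label{sec:ss}

We now take $T=V$, where rectangular matrix multiplication gives a further gain.

\ThmSS*

\begin{proof}
We first show that the tables of $V$ can be computed within each of the two bounds. The first bound equals $\hO(n^3(M/n^{3-\omega})^{1/(4-\omega)})$. The expression inside is at least $n^3$ when $M\ge n^{3-\omega}$, and at least $Mn^\omega$ otherwise. In both cases Lemma~\ref{lem:tables} with $\tau=n$ suffices.

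For the second bound, let $\rho=4-2\sqrt{3-\mu}\in[0,1]$, so that
\begin{equation}\label{eq:rho}
2\rho=1+\mu+\rho^2/4.
\end{equation}
Take $L=n^{1-\rho}$ and $\tau=n$ in~\eqref{eq:tables}, which gives $\tau n^2/L=n^{2+\rho}$. Write $K=n^{1-z}$. By Theorem~\ref{thm:uzn}, we have $K\,\MM(n/K,n/K,n)\le n^{2+z^2/4}$. So the term for $K$ has exponent at most
\[
\mu+3-\max\{z,\rho\}+z^2/4.
\]
This function of $z$ increases on $[0,\rho]$ and decreases on $[\rho,1]$. By~\eqref{eq:rho}, its maximum is $2+\rho$. The term $Mn^\omega$ is the case $K=1$. Hence the tables take $\hO(n^{2+\rho})=\hO(n^{6-2\sqrt{3-\mu}})$ time.

Given the tables, we treat the $n$ pairs $(s,v)$ as in the proof of Theorem~\ref{thm:pairs}, in total time $\hO(\sqrt M n^{2.5})$. This is within both bounds, because $1/(4-\omega)\ge1/2$ and, by~\eqref{eq:rho}, $\rho\ge(1+\mu)/2$.
\end{proof}

\section{All-Pairs All-Hops Distances}\label{sec:ap}

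Our aim in this section is the following.

\ThmAP*

For a fixed hub, Lemma~\ref{lem:reduction} asks for about a $1/P$ fraction of the coefficients of the $n^2$ products of $n$ polynomials with $n$ others. The next lemma finds them polynomially faster than the products can be written down.

\begin{lemma}\label{lem:batch}
For every $0<\eta<1$ there is $0<\gamma<1$ with the following property. Any integer polynomials $\alpha_1,\ldots,\alpha_n,\beta_1,\ldots,\beta_n$ of degree less than $m\le n^{1/\eta}$ can be preprocessed deterministically in $\hO(n^2m^{1-\gamma})$ time, after which any coefficient of any product $\alpha_u\beta_v$ can be computed in $\hO(m^\eta)$ time.
\end{lemma}

\begin{proof}
Let $k=\lceil12/\eta\rceil$ and $\theta=1/(4k)$. By Theorem~\ref{thm:dl}, we can fix a constant integer $g\ge4^k$ such that the $2g\times2g$ Fourier matrix is
\[
F=X_0Y_0+R_0,
\]
where $Y_0$ has at most $2g\cdot2^{-(k+2)/\theta}$ rows, and $R_0$ has at most $(2g)^\theta$ nonzero entries per row. These constant-size matrices lie over a fixed number field and are built into the algorithm.

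Let $\ell\ge1$ be least with $g^{k\ell}\ge m$, and let $N=(2g)^\ell$. Then $g^{k\ell}=O(m)$ and
\begin{equation}\label{eq:N}
2^{2k\ell}\le N\le g^{2\ell}=O(m^{\eta/6})=O(n^{1/6}).
\end{equation}

\paragraph{Decomposing a Kronecker power.}
Let $\Phi=F^{\otimes\ell}$, an $N\times N$ matrix. Expand $(X_0Y_0+R_0)^{\otimes\ell}$ into $2^\ell$ terms. Writing $R_0=R_0I$, we see that a term with at least $\theta\ell$ factors $X_0Y_0$ is a product of two Kronecker products, with inner dimension at most $N2^{-(k+2)\ell}$. Each remaining term has at most $(2g)^{\theta\ell}(2g)^{\theta\ell}=N^{1/(2k)}$ nonzero entries per row. Concatenate the factorizations of the terms of the first kind, and add up the terms of the second kind. Since $2^\ell\le N^{1/(2k)}$, we obtain
\[
\Phi=XY+R,
\]
where $Y$ has $r\le N2^{-(k+1)\ell}$ rows, and $R$ has at most $N^{1/k}$ nonzero entries per row. These matrices take $\tO(N^3)$ time to write down. Put $\gamma=1/(k\log g)$. Then
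\begin{equation}\label{eq:size}
rN^{k-1}\le(2g)^{k\ell}\,2^{-(k+1)\ell}=g^{k\ell}2^{-\ell}=(g^{k\ell})^{1-\gamma}=O(m^{1-\gamma}).
\end{equation}

\paragraph{From coefficients to Fourier transforms.}
Write exponents in base $g$, with $k\ell$ digits. This turns each $\alpha_u$ and $\beta_v$ into a vector indexed by the group $\mathbb Z_{2g}^{k\ell}$, supported on the tuples whose entries are all less than $g$. Let $\alpha_u*\beta_v$ be their convolution over this group. Two digits sum to less than $2g$, so no coordinate wraps around. Hence the coefficient of $t^z$ in $\alpha_u\beta_v$ is the sum of $(\alpha_u*\beta_v)[y]$ over all $y\in\{0,\ldots,2g-1\}^{k\ell}$ with $\sum_{i=0}^{k\ell-1} y_ig^i=z$.

In such a tuple, each $y_i$ is determined modulo $g$ by $z$ and the lower entries. So there are at most $2^{k\ell}\le N$ such tuples, and they can be listed in $\tO(N)$ time. By~\eqref{eq:N}, it suffices to return one entry of $\alpha_u*\beta_v$ in $\tO(N^2)$ time.

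Let $\hat\alpha_u=\overline\Phi^{\otimes k}\alpha_u$ and $\hat\beta_v=\overline\Phi^{\otimes k}\beta_v$, where the bar denotes complex conjugation. Let $\pi_{uv}$ be the entrywise product of these two vectors. The convolution theorem gives $\alpha_u*\beta_v=N^{-k}\Phi^{\otimes k}\pi_{uv}$. We never write $\pi_{uv}$ down. Instead we use the telescoping identity
\[
\Phi^{\otimes k}=R^{\otimes k}+\sum_{i=1}^k R^{\otimes(i-1)}\otimes XY\otimes\Phi^{\otimes(k-i)},
\]
which yields
\begin{equation}\label{eq:query}
\Phi^{\otimes k}\pi_{uv}=R^{\otimes k}\pi_{uv}+\sum_{i=1}^k\bigl(R^{\otimes(i-1)}\otimes X\otimes I^{\otimes(k-i)}\bigr)\,\zeta^i_{uv},
\end{equation}
where
\[
\zeta^i_{uv}=\bigl(I^{\otimes(i-1)}\otimes Y\otimes\Phi^{\otimes(k-i)}\bigr)\pi_{uv}.
\]
Each vector $\zeta^i_{uv}$ has length $rN^{k-1}$.

\paragraph{Preprocessing.}
First compute all $\hat\alpha_u$ and $\hat\beta_v$, by applying the constant-size matrix $\overline F$ along one digit at a time. This takes $\tO(nN^k)$ time. By~\eqref{eq:N} and~\eqref{eq:size}, we have $N^k=O(2^{(k+1)\ell}m^{1-\gamma})=O(nm^{1-\gamma})$, so this is within the claimed bound.

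Next compute all $\zeta^i_{uv}$. Fix $i$, and fix a coordinate $(\xi',j,\xi'')$ of $(I^{\otimes(i-1)}\otimes Y\otimes I^{\otimes(k-i)})\pi_{uv}$, where $j$ is a row of $Y$. The value of this coordinate is
\[
\sum_{\xi}\bigl(Y[j,\xi]\,\hat\alpha_u[\xi',\xi,\xi'']\bigr)\cdot\hat\beta_v[\xi',\xi,\xi''],
\]
a sum of $N$ terms. As $u$ and $v$ vary, these values form the product of an $n\times N$ matrix and an $N\times n$ matrix. By~\eqref{eq:N} and Theorem~\ref{thm:cop}, this product takes $\hO(n^2)$ time. Doing this for every coordinate takes $\hO(n^2rN^{k-1})$ time. Then, for each pair $(u,v)$, apply $\Phi^{\otimes(k-i)}$ along the last $k-i$ blocks, again one digit at a time, in $\tO(rN^{k-1})$ time. By~\eqref{eq:size}, the total is $\hO(n^2m^{1-\gamma})$.

\paragraph{Queries.}
We evaluate one coordinate of~\eqref{eq:query}. A row of $R^{\otimes k}$ has at most $N$ nonzero entries, and each entry of $\pi_{uv}$ is a product of two stored numbers. A row of any of the other $k$ matrices has at most $Nr\le N^2$ nonzero entries, and the vectors $\zeta^i_{uv}$ are stored. The nonzero entries of these rows are listed from those of $R$ and $X$. So the coordinate takes $\tO(N^2)$ time.

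Finally, all the arithmetic is exact. Every quantity above is a sum of $n^{O(1)}$ terms, each a product of at most two input coefficients and $O(k\ell)=O(\log n)$ constants from a fixed finite subset of the number field. Over a fixed basis of the field and a common denominator $2^{O(\log n)}$, it is a constant-length tuple of $O(\log n)$-bit integers. In particular, each matrix product above reduces to a constant number of integer matrix products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
If $M>n^2$, run Bellman--Ford from every vertex, in time $O(n^4)\le O(\sqrt M n^3)$. Otherwise compute the tables of $V$ in $\hO(n^3)$ time by Lemma~\ref{lem:tables}. By Lemma~\ref{lem:formula}, it remains to compute
\[
D_{H_j}(V,\{x\})\conv D_{H_j}(\{x\},V)
\]
for every $j\le J$ and $x\in S_j$, and then to take minima in $\hO(n^3)$ time. Each of these is a monotone $(n,1,n,H,5MH)$-convolution with $H=H_j=\hO(n)$.

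Let $\gamma$ be given by Lemma~\ref{lem:batch} for $\eta=1/12$. Apply Lemma~\ref{lem:reduction} with
\[
P=\bigl\lceil\sqrt M\,n^{1/2+\gamma/4}\bigr\rceil .
\]
The resulting instances of Problem~\ref{prob:sc} have inner dimension $1$, and they have $m=O(HP)\le n^3$ for large $n$. So Lemma~\ref{lem:batch} applies, with query time $\hO(n^{1/4})$. Since $P\ge\sqrt n$, we have $m^{1-\gamma}=O(HPn^{-\gamma/2})$. Adding up the preprocessing, the $O(n^2H)$ queries per instance and the reduction itself, one hub costs
\[
\hO\Bigl(n^2H\Bigl(Pn^{-\gamma/2}+n^{1/4}+\frac Pn+\frac{Mn}{P}\Bigr)\Bigr)
=\hO\bigl(H\sqrt M\,n^{2.5-\gamma/4}\bigr).
\]
As $\sum_j|S_j|H_j=\hO(n)$, the total is $\hO(\sqrt M n^{3.5-\gamma/4})$. The theorem follows with $\eps=\gamma/5$.
\end{proof}

\section{All-Hops Distance Oracles}

The tables of $V$ also serve as an oracle.

\ThmDO*

\begin{proof}
The proof of Theorem~\ref{thm:ss} computes the tables of $V$ within the stated bounds. They have $O(n\sum_j|S_j|H_j)=\hO(n^2)$ entries. A query evaluates the formula of Lemma~\ref{lem:formula} directly, in time $O(\sum_j(1+|S_j|H_j))=\hO(n)$.

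For the randomized version, take $K_j=2^j$, and define $H_j$ and $J\le\log n$ as before. Let $S_j$ consist of the first $\min\{n,\lceil Cn\log n/2^j\rceil\}$ vertices of a random permutation, for a large constant $C$. For each $j$ and each pair of vertices, fix one Pareto path with $K_j$ hops, if there is one. These paths are simple, so by a union bound each meets the corresponding $S_j$ with high probability. Then every $S_j$ is a $K_j$-hub set.

The ratio $4\lambda$ between levels was needed only to select the sets in Lemma~\ref{lem:hubs}. The rest of Sections~\ref{sec:pairs} and~\ref{sec:ss} therefore applies unchanged. Now $\sum_j|S_j|H_j=O(n\log^2n)$, which gives the stated size and query time.
\end{proof}

\end{document}
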